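\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\law}{\overset{\mathcal L}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Corr}{Corr}

\begin{document}

\title{Gamma limit laws for functionals of independent\\ Gaussian processes in the critical case}
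\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We find the joint first- and second-order limit laws for additive functionals of any number of independent Gaussian processes in the critical dimension. Sums and multiple intersections are both covered, the Hurst indices may differ, and the test functions need only be integrable (first order) or have finite energy (second order). Only variance asymptotics and local nondeterminism are assumed. The limit is built from Gamma laws whose shape parameter may be random, and it is deterministic exactly when an averaged decorrelation condition holds. For two copies of one process this extends the theorems of Song, Xu and Yu and corrects their limit for sub-fractional and bi-fractional Brownian motion: the right law is a chi-square law with an explicit, generally fractional, number of degrees of freedom. We also prove a Ray--Knight theorem across spatial scales.

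\vskip.2cm\noindent{\it Keywords:} Gaussian processes, critical dimension, Kallianpur--Robbins law, method of moments, local nondeterminism.

\vskip.2cm\noindent{\it Subject Classification: Primary 60F17; Secondary 60G15, 60G22.}
\end{abstract}

\section{Introduction}

Let $X$ and $\widetilde X$ be independent copies of a $d$-dimensional centered Gaussian process with i.i.d.\ components. Suppose that each component has variance $\alpha t^{2H}$ at time $t$, and that its short increments of length $h$ have variance close to $\beta h^{2H}$. In the critical case $Hd=2$, the time that the two paths spend near each other grows logarithmically. For fractional Brownian motion (fBm), where $\alpha=\beta=1$, the following is due to Bi and Xu \cite{bx} (first order, $H\le1/2$) and to Song, Xu and Yu \cite{sxy}.

\begin{theorem}\label{old}
Let $X$ be an fBm with $Hd=2$, and let $f$ be bounded with $\int|f(x)||x|^\eps dx<\infty$ for some $\eps>0$. Let $N,\eta$ be independent standard normal variables. Then
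\begin{align}
\frac1n\int_0^{e^{nt_1}}\!\!\int_0^{e^{nt_2}}f(X_u-\widetilde X_v)\,du\,dv&\law C_{f,d}\,(t_1\wedge t_2)\,N^2,\label{first}\\
\frac1{\sqrt n}\int_0^{e^{nt_1}}\!\!\int_0^{e^{nt_2}}f(X_u-\widetilde X_v)\,du\,dv&\law \sqrt{D_{f,d}\,(t_1\wedge t_2)\,N^2}\;\eta\qquad\text{if }\textstyle\int f=0,\label{second}
\end{align}
where, with $\beta=1$,
\[
C_{f,d}=\frac{d\,B(\frac d4,\frac d4)}{4(2\pi\beta)^{d/2}}\int f,\qquad
D_{f,d}=\frac{d\,B(\frac d4,\frac d4)\,\Gamma(1+\frac d4)^2}{\pi^{d/2}(2\pi\beta)^{d}}\int|\wh f(\xi)|^2|\xi|^{-d}d\xi .
\]
\end{theorem}

The main theorems of \cite{sxy} (Theorems 1.3 and 1.4; we always refer to the arXiv version) concern more general processes. Under five assumptions, (A1), (A2), (B), (C1) and (C2), they state that $N^2$ is to be replaced by
\begin{equation}\label{claimed}
Z_\lambda\widetilde Z_\lambda N^2,\qquad \lambda=(\beta/\alpha)^{d/4},\qquad \E Z_\lambda^m=\E\widetilde Z_\lambda^m=\frac{\Gamma(m+\lambda)}{m!\,\Gamma(\lambda)},
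\end{equation}
with independent factors. We shall see that \eqref{claimed} is incorrect whenever $\alpha\ne\beta$. We determine the limit using only two of the five assumptions, in the following wider setting.

Let $X^1,\dots,X^k$, $k\ge1$, be independent continuous centered Gaussian processes. The process $X^j$ takes values in $\R^{d_j}$, and its components are independent copies of a real process $x^j$. Fix $H_j\in(0,1)$ and $d\times d_j$ matrices $T_j$ with ranges $E_j\subset\R^d$. Put
\[
Y(u)=\sum_{j=1}^kT_jX^j_{u_j},\qquad A_n(f,t)=\int_{D_n(t)}f(Y(u))\,du,\qquad D_n(t)=\prod_{j=1}^k[0,e^{nt/H_j}]\setminus[0,1]^k .
\]
The unit cube is left out so that $A_n(f,t)$ is finite for every $f\in L^1(\R^d)$. It makes no difference to the limits when $f$ is bounded. The critical case is described by the following condition.
\begin{itemize}
\item[(H)] $\sum_j1/H_j=d$, $\sum_jE_j=\R^d$, and $\sum_{j\in S}1/H_j<\dim\sum_{j\in S}E_j$ for every nonempty proper subset $S$ of $\{1,\dots,k\}$.
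\end{itemize}
The assumptions on the processes, made for each $j$, are these.
\begin{itemize}
\item[(A)] There are $\alpha_j,\beta_j>0$ such that $\Var x^j_t=\alpha_jt^{2H_j}$ for all $t\geq0$, and $h^{-2H_j}\Var(x^j_{t+h}-x^j_t)\to\beta_j$ as $h/t\to0$.
\item[(B)] For every $m$ there is $\kappa=\kappa_m>0$ such that, for $0=u_0<u_1<\dots<u_m$ and $z_i\in\R^{d_j}$,
\[
\Var\Big(\sum_{i=1}^mz_i\cdot(X^j_{u_i}-X^j_{u_{i-1}})\Big)\ge\kappa\sum_{i=1}^m|z_i|^2(u_i-u_{i-1})^{2H_j}.
\]
\end{itemize}
A third condition will be used only where it is stated.
\begin{itemize}
\item[(C)] For each $j$, $\displaystyle R_j(\tau):=\frac1{\tau^2}\int_0^\tau\!\!\int_0^\tau\Corr(x^j_{e^a},x^j_{e^{a'}})^2\,da\,da'\to0$ as $\tau\to\infty$.
\end{itemize}

\begin{remark}\label{hyp}
Condition (A) consists of the standing variance assumption of \cite{sxy} and their (A2), and (B) is their (B). Their (C1) asks that increments over disjoint intervals of very different lengths be uniformly almost uncorrelated. Applied to intervals tending to $[0,s]$ and $[s,t]$, it gives $\Corr(x_s,x_t)\to0$ as $t/s\to\infty$, so it implies (C).
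\end{remark}

We now describe the limit. Write $|\xi|_j=|T_j^\top\xi|$ and $\rho(\xi)=\prod_j|\xi|_j^{-1/H_j}$. The function $\rho$ is homogeneous of degree $-d$, and it is integrable on the unit sphere $\Sp$ by Lemma \ref{sphere}. Set
\[
b_j=\int_0^\infty e^{-\beta_jv^{2H_j}/2}dv,\quad b=2^{k-1}\prod_jb_j,\quad C_0=\frac b{(2\pi)^d}\int_\Sp\rho(\omega)\,d\omega,\quad
\theta=2^{1-k}\prod_j\Big(\frac{\beta_j}{\alpha_j}\Big)^{\frac1{2H_j}}.
\]
Define the energy by
\[
\cE(g,g')=\frac{2b}{(2\pi)^d}\int_{\R^d}\wh g(\xi)\overline{\wh{g'}(\xi)}\rho(\xi)\,d\xi,\qquad \cE(g)=\cE(g,g),\qquad\cH=\{g\in L^1:\cE(g)<\infty\}.
\]
Every $g\in\cH$ has integral zero.

Let $\Theta$ be a continuous nondecreasing random process with $\Theta(0)=0$. Given $\Theta$, take a Poisson process $(s_i)$ on $(0,\infty)$ with intensity $s^{-1}d\Theta(s)$ and independent standard exponential variables $\mathbf e_i$, and put
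\[
L(t)=\sum_{s_i\le t}s_i\mathbf e_i .
\]
If $\Theta(t)=\theta t$, then $L$ has independent increments and $\E e^{-zL(t)}=(1+zt)^{-\theta}$. Thus $L(t)$ has the law of $t\Gamma_\theta$, where $\Gamma_\theta$ is a Gamma variable of shape $\theta$ and scale $1$. Finally, let $W(g,t)$, $g\in\cH$, $t\geq0$, be a centered Gaussian family with covariance $(t\wedge t')\cE(g,g')$, independent of $(\Theta,L)$.

Our main results are as follows.

\begin{theorem}\label{main}
Assume (H), (A) and (B). Every sequence of integers $n\to\infty$ has a subsequence along which (i) and (ii) hold for some $\Theta$ with $\E\Theta(t)=\theta t$.
\begin{itemize}
\item[(i)] In the sense of finite-dimensional distributions, jointly in $f\in L^1(\R^d)$, $g\in\cH$ and $t\ge0$,
\begin{equation}\label{joint}
\Big(\frac{A_n(f,t)}n,\ \frac{A_n(g,t)}{\sqrt n}\Big)\law\Big(C_0L(t)\int f,\ \ W\big(g,C_0L(t)\big)\Big).
\end{equation}
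\item[(ii)] For each $f\in L^1(\R^d)$, the first component converges as a process in $t$ in Skorokhod's $M_1$ topology.
\end{itemize}
Moreover, along the full sequence,
\begin{itemize}
\item[(iii)] $n^{-1}\E A_n(g,t)^2\to C_0\theta t\,\cE(g)\in[0,\infty]$ for every $g\in L^1(\R^d)$ and $t>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{shape}
Assume (H), (A) and (B). The following are equivalent:
\begin{itemize}
\item[(a)] condition (C) holds;
\item[(b)] parts (i) and (ii) of Theorem \ref{main} hold along the full sequence with $\Theta(t)=\theta t$;
\item[(c)] $n^{-1}A_n(f,t)\law C_0t\,\Gamma_\theta\int f$ for one $t>0$ and one $f\in L^1$ with $\int f\neq0$.
\end{itemize}
If each $X^j$ is self-similar, then (i) and (ii) hold along the full sequence whether or not (C) holds, with $\Theta(t)=\Theta_0t$ for a random variable $\Theta_0\ge0$ of mean $\theta$. It is constant if and only if (C) holds.
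\end{theorem}

\begin{corollary}\label{two}
Let $X$ satisfy (A), (B) and (C) with constants $\alpha,\beta$ and $Hd=2$. Then \eqref{first} and \eqref{second} hold with $N^2$ replaced by a chi-square variable $\chi^2_\nu$, independent of $\eta$, with
\[
\nu=(\beta/\alpha)^{d/2}
\]
degrees of freedom. Here \eqref{first} holds for every $f\in L^1$, and \eqref{second} for every $f\in L^1$ with $D_{f,d}<\infty$. For unbounded $f$ the square $[0,1]^2$ is omitted from the integrals.
\end{corollary}

The number $2\theta$ is also the dimension of a Bessel process, which appears when the spatial scale varies.

\begin{theorem}\label{rk}
Assume (H), (A), (B) and (C). Fix $t>0$ and $f\in L^1$, and put $f_{n,r}(x)=e^{-ndr}f(e^{-nr}x)$. The finite-dimensional distributions of $(n^{-1}A_n(f_{n,r},t))_{0\le r\le t}$ converge to those of $(\frac12C_0\,Q(t-r)\int f)_{0\le r\le t}$, where $Q$ is a squared Bessel process of dimension $2\theta$ started at $0$.
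\end{theorem}

\begin{remark}
Corollary \ref{two} applies under the assumptions of \cite{sxy}, with $\nu=\lambda^2$. It contradicts \eqref{claimed} unless $\lambda=1$. If $\lambda>1$, no variable $Z_\lambda$ exists: its moments would grow polynomially, which forces $|Z_\lambda|\le1$, and yet its mean would be $\lambda$. If $\lambda<1$, the second moments of the two laws differ:
\[
\E(\chi^2_{\lambda^2})^2-\E(Z_\lambda\widetilde Z_\lambda N^2)^2=\lambda^2(\lambda^2+2)-\tfrac34\lambda^2(\lambda+1)^2=\tfrac14\lambda^2(1-\lambda)(5-\lambda)\neq0 .
\]
The discrepancy arises in Step 3 of the proof of \cite[Proposition 3.3]{sxy}. There the size orderings of the time gaps of the two processes are averaged independently, whereas they are tied together (Lemma \ref{perm}). Nonstationary increments change only the number of degrees of freedom. Additional randomness appears exactly when (C) fails.
\end{remark}

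\begin{remark}
The hypotheses are sharp in the following senses. Condition (C) is necessary for the limit $\Gamma_\theta$. Condition (B) cannot be omitted, even when (A) and (C) hold (Example \ref{noB}). If a strict inequality in (H) fails for some $S$, then $\rho$ is not integrable near the unit vectors orthogonal to $\sum_{j\in S}E_j$, and $C_0=\infty$. By Theorem \ref{main}(iii), $\cH$ is exactly the set of $g\in L^1$ for which $n^{-1/2}A_n(g,t)$ is bounded in $L^2$. We do not prove that tightness alone forces $g\in\cH$.
\end{remark}

For one planar Brownian motion, the first- and second-order laws are due to Kallianpur and Robbins \cite{kr} and to Kasahara and Kotani \cite{kk}. For one fBm they are due to K\^ono \cite{kono}, Kasahara and Kosugi \cite{kko} and Xu \cite{xu}. Gamma laws for several random walks or Brownian motions go back to Le Gall \cite{lg} and Biane \cite{biane}, and we claim no novelty in the Brownian case. After \cite{sxy}, Yu \cite{yu} treated the sum of $k$ fBms with the common index $H=k/d$. The later papers \cite{nx,hlx} deal with subcritical dimensions and assume uniform decorrelation of increments.

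From \cite{xu,bx,sxy} we take the Fourier form of the method of moments, the change of variables to partial sums, and the pairing of indices in the second-order law. Three further ingredients are used. First, an $L^2$ bound reduces the second-order law to functions whose Fourier transform lives in an annulus, so no chaining argument is needed. Second, (A) alone makes a short increment almost orthogonal to all the others after averaging over its position, which removes (C1) and (C2). Third, a power-counting estimate in the spirit of Weinberg \cite{wein} shows that all $k$ processes must cluster in the same way. The moments then become sums over the records of a single sequence.

Section 2 contains examples and basic estimates. Theorem \ref{main} is proved in Section 3 and the other results in Section 4. The deterministic lemmas are in the Appendix.

Test functions are real, $\iota=\sqrt{-1}$, and $\wh f(\xi)=\int f(x)e^{-\iota\xi\cdot x}dx$. The letter $c$ denotes positive constants independent of $n$, and $\asymp$ means equality up to such constants.

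\section{Preliminaries}

\begin{example}
If $T_j=\pm I_d$, then (H) reduces to $\sum_j1/H_j=d$, and $\rho(\xi)=|\xi|^{-d}$. For multiple intersections of processes in $\R^{d_0}$, take $Y=(X^1-X^k,\dots,X^{k-1}-X^k)$ and $d=(k-1)d_0$. Any $k-1$ of the spaces $E_j$ are in direct sum, so (H) says that $\sum_j1/H_j=(k-1)d_0$ and $H_jd_0>1$ for all $j$. Three Brownian motions in $\R^3$ give $\theta=1/4$, the shape found in \cite{lg}.
\end{example}

\begin{example}
By \cite[Section 2]{sxy} and Remark \ref{hyp}, conditions (A), (B) and (C) hold for fBm, for sub-fBm ($\alpha=2-2^{2H-1}$, $\beta=1$), and for bi-fBm with second parameter $K$ ($\alpha=1$, $\beta=2^{1-K}$). For (B) see also \cite{hlx}. Now let $x_t=B^H_t+t^H\zeta$, where $B^H$ is an fBm and $\zeta$ is an independent standard normal variable. This process is self-similar, satisfies (A) with $\alpha=2$ and $\beta=1$, and inherits (B) from $B^H$. Since $\Corr(x_s,x_t)\to1/2$ as $t/s\to\infty$, the shape $\Theta_0$ is random.
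\end{example}

\begin{example}\label{noB}
Let $k=1$, $d=2$, $H=1/2$ and $T_1=I_2$. Let $\mathsf W$ be an $\R^2$-valued white noise on $\{0,1,2,\dots\}\times[0,1)$, and put
\[
\gamma(s)=\big(\lfloor\sqrt{s\vee0}\rfloor,\ s-\lfloor s\rfloor\big),\qquad U_s=\mathsf W\big(\gamma([s,s+\tfrac12])\big),\qquad X_t=\sqrt t\,U_{\log t}.
\]
On each interval of length $1/2$, $U$ has the law of $B_{s+1/2}-B_s$, where $B$ is a planar Brownian motion. This gives (A) with $\alpha=1/2$ and $\beta=2$. Condition (C) holds because, for $a,a'\le\tau$ and $\tau\geq1$, the variables $U_a$ and $U_{a'}$ are independent unless $|a-a'|\le c\sqrt\tau$.

On an interval of length $1/4$, $U$ is a translated Brownian path plus an independent nondegenerate Gaussian vector. The planar Wiener sausage of radius $\eps$ has mean area $O(1/\log(1/\eps))$ in a fixed time \cite{sp}. So $U$ comes within $\eps$ of $0$ on such an interval with probability $O(1/\log(1/\eps))$. By periodicity, the range of $U$ on $[i^2,(i+1)^2]$ is the union of its ranges on six such intervals. Taking $\eps=e^{-i^2/2}$, the Borel--Cantelli lemma gives $|X_t|>1$ for all large $t$. Hence $n^{-1}A_n(1_{\{|x|\le1\}},t)\to0$ almost surely, and Theorem \ref{main} fails.
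\end{example}

From now on (H), (A) and (B) are in force. Treating small and large $h/t$ separately, we get from (A)
\begin{equation}\label{inc}
\|x^j_{t+h}-x^j_t\|_{L^2}\le ch^{H_j}\qquad(t,h\ge0).
\end{equation}
Let $\cS_0$ and $\cS_{00}$ be the sets of real functions whose Fourier transforms lie in $C_c^\infty(\R^d)$ and $C_c^\infty(\R^d\setminus\{0\})$, respectively. We use three standard density facts. The set $\cS_0$ is dense in $L^1$. The set $\cS_{00}$ is $L^1$-dense in $\{g\in L^1:\int g=0\}$. It is also dense in $\cH$ for the norm $\cE^{1/2}$, because $\rho$ is even and locally integrable off the origin.

\begin{lemma}\label{apriori}
Let $f\in L^1$ and $t>0$.
\begin{itemize}
\item[(i)] $\E A_n(|f|,t)\le C_0\theta nt\|f\|_1$.
\item[(ii)] For $j\ne l$ and $R>0$, $\E\int_{\{u_l^{H_l}\le R<u_j^{H_j}\}}|f(Y(u))|\,du\le c\|f\|_1$, with $c$ independent of $R$.
\item[(iii)] $\E A_n(f,t)^2\le cnt\,\cE(f)$, and $|\E A_n(f,t)A_n(g,t)|\le cnt\|f\|_1\int|\wh g|\rho$ for $g\in\cS_{00}$.
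\end{itemize}
\end{lemma}

\begin{proof}
The density of $Y(u)$ is at most
\[
p(u)=(2\pi)^{-d}\int\exp\Big(-\frac12\sum_j\alpha_j|\xi|_j^2u_j^{2H_j}\Big)d\xi .
\]
Put $\Phi(\xi)=\prod_j\int_0^{|\xi|_j^{1/H_j}}e^{-\alpha_jv^{2H_j}/2}dv$. Along almost every ray, $\Phi$ increases from $0$ to $b\theta$. Polar coordinates and Frullani's integral give
\begin{equation}\label{pint}
\int_{D_n(t)}p(u)\,du=(2\pi)^{-d}\int\rho(\xi)\big(\Phi(e^{nt}\xi)-\Phi(\xi)\big)d\xi=C_0\theta nt .
\end{equation}
This proves (i).

In (ii) we may take $R=1$, since $p(u)du$ is invariant under $(u_j)\mapsto(R^{1/H_j}u_j)$. Integrating in $u$ first, we bound the integral of $p$ by $c\int\rho(\xi)(1\wedge|\xi|)|\xi|_j^{-\eps}d\xi$. For small $\eps>0$ this is finite, by Lemma \ref{sphere}.

For (iii), let
\[
\mathcal K(\xi,\xi')=\int_{D_n(t)^2}\exp\Big(-\frac12\Var\big(\xi\cdot Y(u)+\xi'\cdot Y(u')\big)\Big)du\,du'.
\]
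By (B) with $m=2$ and the inequality $|z+z'|^2+|z'|^2\ge|z|^2/2$, the variance is at least $c\sum_j|\xi|_j^2(u_j\wedge|u_j-u_j'|)^{2H_j}$, whatever $\xi'$ is. The Gaussian integral over $\xi'$ equals $(2\pi)^dp(u')\exp(-\frac12\min_{\xi'}\Var)$. Integrating next over $u$, and then over $u'$ with \eqref{pint}, gives
\[
\int\mathcal K(\xi,\xi')\,d\xi'\le cnt\,\rho(\xi).
\]
If $\wh f$ is integrable, both claims follow from Fourier inversion, the symmetry of $\mathcal K$, and the bounds $2|\wh f(\xi)\wh f(\xi')|\le|\wh f(\xi)|^2+|\wh f(\xi')|^2$ and $|\wh f|\le\|f\|_1$. For general $f$, convolve with a Gaussian kernel and pass to the limit, using (i), Fatou's lemma and the fact that $A_n(g,t)$ is bounded for fixed $n$.
\end{proof}

Call $i$ a \emph{record} of the sequence $(s_1,\dots,s_m)$ if $s_i>s_l$ for all $l<i$. We write $\cR$ for the set of records and $\bar s_i=\max_{l\le i}s_l$. The sequence is \emph{admissible} if its entries are nonnegative, $s_1>0$, the positive entries are distinct, and no two consecutive entries vanish.

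The next lemma replaces (C1) and (C2). It concerns a single process, so we drop the index $j$.

\begin{lemma}\label{slide}
Let $(s_i)$ be admissible. Let $z_i=z_i(n)$ be vectors with $|z_i|\asymp e^{-ns_i}$, and let $Z=Z(n)$ be variables in the Gaussian space of $X$ that are bounded in $L^2$. For $v\in(0,\infty)^m$ put
\[
\lambda_i=|z_i|^{-1/H},\qquad u_i=\sum_{l\le i}\lambda_lv_l,\qquad V_i=z_i\cdot(X_{u_i}-X_{u_{i-1}}).
\]
Then $\|V_i-z_i\cdot X_{\lambda_iv_i}\|_{L^2}\to0$ for $i\in\cR$, and
\[
\Var\Big(Z+\sum_{i=1}^mV_i\Big)-\Var\Big(Z+\sum_{i\in\cR}z_i\cdot X_{\lambda_iv_i}\Big)-\beta\sum_{i\notin\cR}v_i^{2H}\longrightarrow0
\]
in Lebesgue measure on every compact subset of $(0,\infty)^m$.
\end{lemma}

\begin{proof}
All estimates below are uniform for $v$ in a compact set. If $i\in\cR$, then $u_{i-1}=o(\lambda_i)$, and the first claim follows from \eqref{inc}. If $i\notin\cR$, there is $r<i$ with $s_r>s_i$. Then $h:=\lambda_iv_i=o(u_{i-1})$, and $\Var V_i\to\beta v_i^{2H}$ by (A). It remains to show that $\E[V_iU]\to0$ in measure when $i\notin\cR$ and $U$ is either $Z$ or $V_l$ with $l\ne i$.

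Choose $r<i$ with $s_r>s_i$, and let $\mathsf S$ be the shear that replaces $v_r$ by $v_r+(\lambda_i/\lambda_r)v_i$. It preserves Lebesgue measure, tends to the identity, and adds $h$ to each $u_l$ with $l\ge r$. Fix $N$. The variables $V_i\circ\mathsf S^p$, $0\le p<N$, are increments over adjacent intervals of length $h$. By (A) and polarization, their covariance matrix tends to $(\beta v_i^{2H}\gamma_H(p-p'))_{p,p'}$, where
\[
\gamma_H(p)=\tfrac12\big(|p+1|^{2H}+|p-1|^{2H}-2|p|^{2H}\big)\to0\qquad(|p|\to\infty).
\]
Suppose that
\begin{equation}\label{stable}
\|U\circ\mathsf S^p-U\|_{L^2}\to0\qquad\text{for each }p .
\end{equation}
We have $\sum_p(\E[(V_i\circ\mathsf S^p)U])^2\le\|U\|_{L^2}^2$ times the operator norm of that covariance matrix, and the norm is at most the largest absolute row sum. Hence
\[
\limsup_{n\to\infty}\frac1N\sum_{p<N}\big(\E[V_iU]\big)^2\circ\mathsf S^p\le\frac cN\sum_{|p|<N}|\gamma_H(p)| .
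\]
Integrate this over a compact neighborhood of the given compact set, and use the invariance of Lebesgue measure. Letting $N\to\infty$ shows that $\int(\E[V_iU])^2dv\to0$ on the given set.

Now \eqref{stable} holds for $U=Z$ and for $U=V_l$ with $l<r$, since these are unchanged by $\mathsf S$. It also holds for $U=V_l$ with $s_l>s_i$, since \eqref{inc} bounds the change by $c|z_l|(ph)^H\to0$. Three cases remain.
\begin{itemize}
\item If $s_l<s_i$ and $l\notin\cR$, exchange the roles of $i$ and $l$.
\item If $s_l<s_i$ and $l\in\cR$, then $s_r>s_l$ forces $r>l$.
\item If $s_l=s_i=0$, we may assume $l<i$. Then $r=i-1$ satisfies $r>l$ and $s_r>0$.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with the random functions from which $\Theta$ will be built. For an integer $K\ge0$ put
\[
\psi_{j,K}(y)=\int_0^K\exp\big(\iota y\cdot T_jX^j(v|y|_j^{-1/H_j})\big)dv,\qquad\Psi_K=\prod_j\psi_{j,K},
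\]
\[
\vartheta_{n,K}(s)=\frac1{(2\pi)^dC_0}\int_\Sp\Psi_K(e^{-ns}\omega)\rho(\omega)\,d\omega\qquad(s\ge0).
\]
The symmetry $\omega\mapsto-\omega$ shows that $\vartheta_{n,K}$ is real. Also $|\vartheta_{n,K}|\le K^k/b$, and
\[
\E\vartheta_{n,K}(s)=\theta_K:=b^{-1}\prod_j\int_0^Ke^{-\alpha_jv^{2H_j}/2}dv\ \uparrow\ \theta .
\]

Write $\bar A_n$ for $A_n$ with the unit cube included. Fix finitely many $f_a\in\cS_0$, $g_a\in\cS_{00}$ and $t_a>0$, and set
\[
S_n=\sum_a\big(n^{-1}\bar A_n(f_a,t_a)+n^{-1/2}\bar A_n(g_a,t_a)\big),
\]
\[
F(s)=C_0\sum_{a:\,t_a\ge s}\int f_a,\qquad G(s)=\frac{C_0}2\,\cE\Big(\sum_{a:\,t_a\ge s}g_a\Big),\qquad\varphi_z=zF+z^2G .
\]
Define functions $h_l$ and $P_m$ by the formal power series
\begin{equation}\label{Pm}
\frac{\varphi_z(s)}{1-s\varphi_z(s)}=\sum_{l\ge1}h_l(s)z^l,\qquad\sum_{m\ge0}P_m(\vartheta)\frac{z^m}{m!}=\exp\Big(\sum_{l\ge1}z^l\int_0^\infty h_l(s)\vartheta(s)\,ds\Big).
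\end{equation}
Each $h_l$ is bounded and piecewise continuous with compact support, and $P_m$ is a polynomial in $\int h_1\vartheta,\dots,\int h_m\vartheta$.

\begin{proposition}\label{mom}
For every $m$, the moments $\E S_n^m$ are bounded in $n$. For every $M$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\ \sup_Z\Big|\E\Big[e^{\iota Z}\big(S_n^m-P_m(\vartheta_{n,K})\big)\Big]\Big|=0,
\]
where $Z$ ranges over the variables in the Gaussian space of $(X^1,\dots,X^k)$ with $\Var Z\le M$.
\end{proposition}

\begin{proof}
Take any sequence $Z=Z(n)$ of such variables, and write $Z=\sum_jZ_j$ with $Z_j$ in the Gaussian space of $X^j$. The proof has four steps.

\medskip\noindent\textbf{Step 1.} We pass to Fourier variables. Expanding $S_n^m$ gives a sum over words $(\phi_i,\tau_i)_{i\le m}$, each entry being some $(\wh f_a,t_a)$ or $(\wh g_a,t_a)$. For a given word, let $\cG$ be the set of positions of the second kind and let $q=|\cG|$. By symmetry, we may put the times of $X^1$ in increasing order and multiply by $m!$. So $\E[e^{\iota Z}S_n^m]/m!$ is the sum over all words of
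\begin{equation}\label{word}
(2\pi)^{-md}n^{-m+q/2}\int_{\R^{md}}\prod_{i=1}^m\phi_i(\xi_i)\;I_1^{\rm id}(\xi)\prod_{j=2}^k\Big(\sum_\sigma I_j^\sigma(\xi)\Big)d\xi .
\end{equation}
Here $\sigma$ runs over the permutations of $\{1,\dots,m\}$. With $y_i^\sigma=\sum_{l\ge i}\xi_{\sigma(l)}$ and $u_0=0$,
\[
I_j^\sigma=\int_{0<u_1<\dots<u_m}\exp\Big(-\frac12\Var\Big(Z_j+\sum_iy_i^\sigma\cdot T_j(X^j_{u_i}-X^j_{u_{i-1}})\Big)\Big)\prod_i1_{\{u_i^{H_j}\le e^{n\tau_{\sigma(i)}}\}}\,du .
\]
Since $\Var(Z_j+V)\ge\frac12\Var V-M$, condition (B) bounds the integrand by
\begin{equation}\label{dom}
e^{M/2}\exp\Big(-\frac\kappa4\sum_i|y_i^\sigma|_j^2(u_i-u_{i-1})^{2H_j}\Big).
\end{equation}
Fix $t_*>\max_at_a$. Then
\begin{equation}\label{Ibound}
0\le I_j^\sigma\le c\prod_i\big(e^{nt_*}\wedge|y_i^\sigma|_j^{-1}\big)^{1/H_j}.
\end{equation}
For suitable $0<\delta<1<R$, the integrand of \eqref{word} vanishes outside
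\begin{equation}\label{Omega}
\Omega=\{\xi:\ |\xi_i|\le R\text{ for all }i,\ |\xi_i|\ge2\delta\text{ for }i\in\cG\}.
\end{equation}
Write $y_i=y_i^{\rm id}$ and $y_{m+1}=0$, and put
\[
\Pi_0=\prod_i\big(e^{nt_*}\wedge|y_i|^{-1}\big)^d,\qquad\nu_n(d\xi)=n^{-m+q/2}1_\Omega\,\Pi_0\,d\xi,\qquad Q_n=\Pi_0^{-1}I_1^{\rm id}\prod_{j\ge2}\sum_\sigma I_j^\sigma .
\]
Then \eqref{word} equals $(2\pi)^{-md}\int Q_n\prod_i\phi_i\,d\nu_n$. By \eqref{Ibound} and Lemma \ref{power}, $\int Q_nd\nu_n$ is bounded and the functions $Q_n$ are uniformly integrable with respect to $\nu_n$. This proves the first assertion. It also allows us to discard sets whose $\nu_n$-measure tends to zero.

\medskip\noindent\textbf{Step 2.} We reduce to a parameter space that does not depend on $n$. The map $\xi\mapsto y$ preserves volume, and $\xi_i=y_i-y_{i+1}$. For $\xi\in\Omega$ let $J=\{i:|y_i|\ge\delta\}$. Every $i\in\cG$ has $i\in J$ or $i+1\in J$. So $|J|\ge q/2$, with equality only if
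\begin{equation}\label{pair}
\cG\text{ is the disjoint union of the pairs }\{l-1,l\},\ l\in J .
\end{equation}
The part of $\Omega$ with a given $J$ has $\nu_n$-measure $O(n^{q/2-|J|})$. At most one set $J$ satisfies \eqref{pair}, and if there is none, then \eqref{word} tends to zero. Otherwise we keep only this $J$. We also discard the set where some $|y_i|<e^{-nt_*}$, which has measure $O(1/n)$.

For $i\notin J$ write $y_i=e^{-ns_i}\omega_i$ with $s_i\in(0,t_*]$ and $\omega_i\in\Sp$. For $l\in J$ put $s_l=0$ and $\omega_l=y_l/|y_l|$. Then $\nu_n$ becomes a restriction of the fixed finite measure
\[
\nu=\prod_{i\notin J}ds_i\,d\omega_i\prod_{l\in J}1_{\{\delta\le|y_l|\le mR\}}|y_l|^{-d}dy_l .
\]
At $\nu$-almost every point, $(s_i)$ is admissible, no $s_i$ equals any $t_a$, and the hypotheses of Lemma \ref{perm} hold for each seminorm $|\cdot|_j$. Fix such a point. It satisfies $|y_i|<\delta$ for $i\notin J$ once $n$ is large, and
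\begin{equation}\label{philim}
\prod_i\phi_i(y_i-y_{i+1})\longrightarrow\prod_{i\notin\cG}\phi_i(0)\prod_{l\in J}\phi_{l-1}(-y_l)\phi_l(y_l).
\end{equation}

\medskip\noindent\textbf{Step 3.} We evaluate $I_j^\sigma$ at this point. Let $\Sigma$ be the set of $2^{m-|\cR|}$ permutations given by Lemma \ref{perm}. If $\sigma\notin\Sigma$, that lemma and \eqref{Ibound} give $I_j^\sigma\prod_i|y_i|_j^{1/H_j}\to0$.

Let $\sigma\in\Sigma$, with its associated permutation $\pi$, and put $z_i=T_j^\top y_i^\sigma$. Then $|z_i|\sim|y_{\pi(i)}|_j$, and $y_i^\sigma=y_i$ for $i\in\cR$. The sequence $(s_{\pi(i)})$ is admissible and has the same records and running maxima as $(s_i)$. Substitute $u_i-u_{i-1}=|z_i|^{-1/H_j}v_i$. For fixed $v$ we have $u_i^{H_j}\asymp e^{n\bar s_i}$. Also $\bar s_{\sigma(i)}=\bar s_i$, because $\sigma$ preserves the blocks of Lemma \ref{perm}. So the product of indicators in $I_j^\sigma$ tends to
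\[
\chi=\prod_i1_{\{\bar s_i<\tau_i\}} .
\]

Write $O(\eps_K)$ for a quantity whose modulus has upper limit at most $\eps_K$ as $n\to\infty$, where $\eps_K\to0$ and $\eps_K$ depends neither on the point nor on $Z$. By \eqref{dom}, the integrand is at most $e^{M/2}\exp(-\frac\kappa4\sum_iv_i^{2H_j})$. So restricting to $v_i\le K$ for $i\in\cR$ costs $O(\eps_K)$. On the restricted region, Lemma \ref{slide} and dominated convergence give
\[
I_j^\sigma\prod_i|y_i|_j^{1/H_j}=\chi\,b_j^{m-|\cR|}\,\E\Big[e^{\iota Z_j}\prod_{i\in\cR}\psi_{j,K}(y_i)\Big]+O(\eps_K).
\]
The upper limit of the left side is bounded independently of $K$ and of the point, so these relations can be multiplied over $j$. The first process contributes one permutation and each of the others contributes $2^{m-|\cR|}$. By independence,
\begin{equation}\label{Qlim}
Q_n=\Big(\chi\,b^{m-|\cR|}\,\E\Big[e^{\iota Z}\prod_{i\in\cR}\Psi_K(y_i)\Big]+O(\eps_K)\Big)\prod_i\rho(\omega_i).
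\end{equation}

\medskip\noindent\textbf{Step 4.} We integrate and sum over words. The function $\prod_i\rho(\omega_i)$ is $\nu$-integrable and $Q_n$ is uniformly integrable. So we may insert \eqref{philim} and \eqref{Qlim} in \eqref{word}, with total error $O(\eps_K)$. Distribute the factor $(2\pi)^{-md}$ among the indices.
\begin{itemize}
\item For $i\in\cR$, the integral over $\omega_i$ gives $C_0\vartheta_{n,K}(s_i)$.
\item For $i\notin\cR\cup J$, it gives $C_0$.
\item For $l\in J$ with $\phi_{l-1}=\wh g_a$ and $\phi_l=\wh g_{a'}$, the integral over $y_l$ gives $\frac12\cE(g_a,g_{a'})$. Note that $\bar s_l=\bar s_{l-1}$.
\end{itemize}
A contributing word is a string of single entries $\wh f_a$ and pairs $\wh g_a\wh g_{a'}$, each of which carries one variable $s_i$. Summing over the labels, a single entry gives $F(\bar s_i)$ and a pair gives $G(\bar s_i)$. Hence, up to $O(\eps_K)$, $\E[e^{\iota Z}S_n^m]/m!$ is the coefficient of $z^m$ in
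\[
\E\Big[e^{\iota Z}\sum_{p\ge0}\int_{(0,t_*)^p}\prod_{i=1}^p\varphi_z(\bar s_i)\prod_{i\in\cR}\vartheta_{n,K}(s_i)\,ds\Big].
\]
Cut the sequence $(s_i)$ just before each record. A record of value $s$ followed by $\ell$ smaller entries contributes $\vartheta_{n,K}(s)\varphi_z(s)^{\ell+1}s^\ell$. Summing over $\ell$ gives $\vartheta_{n,K}\varphi_z/(1-s\varphi_z)$. The record values are increasing, so summing over their number gives the exponential in \eqref{Pm}.
\end{proof}

For each $K$, give the ball of radius $K^k/b$ in $L^\infty(\R_+)$ the weak-$*$ topology. The product $\mathcal B$ of these balls is compact and metrizable. So every sequence has a subsequence along which $(\vartheta_{n,K})_K$ converges in law in $\mathcal B$ to some $(\vartheta_K)_K$. We fix such a subsequence. It does not depend on the test functions.

\begin{lemma}\label{Theta}
For bounded measurable $h$ with compact support, $\Theta[h]=\lim_K\int h\vartheta_K$ exists in every $L^p$, $p<\infty$. Moreover $\|\Theta[h]\|_{L^p}\le c_p\|h\|_1$ and $\E\Theta[h]=\theta\int h$.
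\end{lemma}

\begin{proof}
Let $p$ be even and $0\le K<K'$. Expand $\E(\int h(\vartheta_{n,K'}-\vartheta_{n,K}))^p$ as an integral over $s_i$, $\omega_i$ and $v^i\in[0,K']^k\setminus[0,K]^k$, for $i\le p$. Almost everywhere the $s_i$ are distinct, and we may relabel them in increasing order. Then every index is a record. With $y_i=e^{-ns_i}\omega_i$, the first claim of Lemma \ref{slide} and (B) give
\[
\liminf_n\Var\Big(\sum_iy_i\cdot T_jX^j\big(v^i_j|y_i|_j^{-1/H_j}\big)\Big)\ge\kappa_p\sum_i(v^i_j)^{2H_j}.
\]
The integrand is dominated uniformly in $n$, so the reverse Fatou lemma yields
\[
\Big\|\int h(\vartheta_{K'}-\vartheta_K)\Big\|_{L^p}\le\frac{\|h\|_1}b\int_{\R_+^k\setminus[0,K]^k}\exp\Big(-\frac{\kappa_p}2\sum_jv_j^{2H_j}\Big)dv .
\]
The claims follow, since $\vartheta_0=0$ and $\theta_K\to\theta$.
\end{proof}

By Kolmogorov's criterion, $\Theta(t)=\Theta[1_{[0,t]}]$ has a continuous version.

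\medskip\noindent\textbf{Proof of Theorem \ref{main}(i).} By Proposition \ref{mom}, $S_n$ is tight. Let $(S,(\vartheta_K))$ be a joint limit in law along any further subsequence, and let $\mathcal F$ be the $\sigma$-field generated by $(\vartheta_K)$.

Let $U$ be a finite product of variables $\int h\vartheta_{K'}$, with $h$ bounded and of compact support. The corresponding product of the $\int h\vartheta_{n,K'}$ is an integral of variables $e^{\iota Z}$ against a measure of bounded total variation. The variances of these $Z$ are bounded uniformly in $n$, because $y\cdot T_jX^j(v|y|_j^{-1/H_j})$ has variance $\alpha_jv^{2H_j}$. Proposition \ref{mom} and Lemma \ref{Theta} therefore give
\[
\E[US^m]=\lim_K\E[UP_m(\vartheta_K)]=\E[UP_m[\Theta]],
\]
where $P_m[\Theta]$ is $P_m$ with $\int h_l\vartheta$ replaced by $\Theta[h_l]$. By the Stone--Weierstrass theorem on $\mathcal B$,
\begin{equation}\label{cond}
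\E[S^m\mid\mathcal F]=P_m[\Theta].
\end{equation}

Fix a nonnegative $f_0\in\cS_0$ with $\int f_0=1$. Apply \eqref{cond} with $m=1$ to $S_n=n^{-1}(\bar A_n(f_0,t')-\bar A_n(f_0,t))\ge0$, where $t<t'$. This shows that $\Theta$ is nondecreasing. Uniform approximation by step functions then gives $\Theta[h_l]=\int h_l\,d\Theta$.

Now consider $S'=\sum_a\big(C_0L(t_a)\int f_a+W(g_a,C_0L(t_a))\big)$. Given $(\Theta,L)$, it is normal with mean $\int F\,dL$ and variance $2\int G\,dL$. The exponential formula for Poisson processes gives, for $z$ in a deterministic neighborhood of $0$,
\[
\E[e^{zS'}\mid\Theta]=\exp\int\Big(\frac1{1-s\varphi_z(s)}-1\Big)\frac{d\Theta(s)}s=\exp\int\frac{\varphi_z(s)}{1-s\varphi_z(s)}\,d\Theta(s).
\]
So the conditional moments of $S'$ are $P_m[\Theta]$, and they determine its conditional law. By \eqref{cond}, $S$ and $S'$ have the same law. The Cram\'er--Wold device now gives \eqref{joint} for $f\in\cS_0$ and $g\in\cS_{00}$, since $\bar A_n-A_n$ is bounded for such functions.

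For general $f\in L^1$ and $g\in\cH$, approximate by elements of $\cS_0$ and $\cS_{00}$. By Lemma \ref{apriori}(i) and (iii), the errors are small in $L^1$, uniformly in $n$. The errors in the limits are also small, since $\E L(t)=\theta t$. This proves (i). \qed

\medskip\noindent\textbf{Proof of Theorem \ref{main}(ii).} The process $A_n(f_0,\cdot)$ is nondecreasing, and $L$ has no fixed discontinuities. For monotone functions, $M_1$ convergence is equivalent to pointwise convergence on a dense set that includes the endpoints \cite[Section 12.5]{whitt}. So (i) gives (ii) for $f_0$ and its multiples.

The function $f-f_0\int f$ is an $L^1$ limit of elements of $\cS_{00}$. By Lemma \ref{apriori}(i), it suffices to show that $\sup_{t\le t_*}|A_n(g,t)|/n\to0$ in probability for $g\in\cS_{00}$. Choose an integrable $f_1\ge|g|$ whose Fourier transform has compact support, for instance a multiple of $(1+|\cdot|)^{-d-1}*f_0$. With $t(u)=n^{-1}\log\max_ju_j^{H_j}$, the chain rule gives
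\[
\sup_{t\le t_*}|A_n(g,t)|^3\le3\int_{D_n(t_*)}A_n(g,t(u))^2f_1(Y(u))\,du .
\]
Write the expectation of the right side in Fourier form, take absolute values, and enlarge all three time domains to $\prod_j[0,e^{nt_*/H_j}]$. By \eqref{Ibound} and Lemma \ref{power} with $m=3$ and $q=2$, it is $O(n^2)=o(n^3)$. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{main}(iii).} For $g\in\cS_{00}$, apply Proposition \ref{mom} with $m=2$ and $Z=0$; here $\E P_2(\vartheta_{n,K})=C_0\theta_Kt\,\cE(g)$. Lemma \ref{apriori}(iii) extends the result to $\cH$. If $\int g\neq0$, then $\cE(g)=\infty$, and the claim follows from (i) and Fatou's lemma.

Finally, let $\int g=0$ and $\cE(g)=\infty$, and take a nonzero $g'\in\cS_{00}$. Approximate $g$ in $L^1$ by elements of $\cS_{00}$. Polarization and the second bound in Lemma \ref{apriori}(iii) give $n^{-1}\E[A_n(g,t)A_n(g',t)]\to C_0\theta t\,\cE(g,g')$. By the Cauchy--Schwarz inequality,
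\[
\liminf_nn^{-1}\E A_n(g,t)^2\ge C_0\theta t\,\cE(g,g')^2/\cE(g').
\]
The supremum of the right side over $g'$ is infinite. \qed

\section{Proofs of Theorems \ref{shape} and \ref{rk}}

\begin{lemma}\label{var}
Fix $t>0$ and let $\mathcal V_{n,K}=\Var\int_0^t\vartheta_{n,K}(s)\,ds$. Then $\mathcal V_{n,K}$ is nondecreasing in $K$. For each $K\ge1$, $\mathcal V_{n,K}\to0$ as $n\to\infty$ if and only if (C) holds.
\end{lemma}

\begin{proof}
For $w=(s,\omega,v)\in[0,t]\times\Sp\times[0,K]^k$ put
\[
Z_j(w)=e^{-ns}\omega\cdot T_jX^j\big(v_je^{ns/H_j}|\omega|_j^{-1/H_j}\big),\qquad Z=\sum_jZ_j .
\]
Then $\int_0^t\vartheta_{n,K}=\int\cos Z\,d\mu$, where $\mu$ is a constant multiple of $ds\,\rho(\omega)d\omega\,dv$. Write $Z'=Z(w')$. We have
\[
\mathcal V_{n,K}=\iint e^{-(\Var Z+\Var Z')/2}\big(\cosh\E[ZZ']-1\big)\,d\mu\,d\mu .
\]
The integrand is nonnegative, which gives the monotonicity in $K$.

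For fixed $K$ the variances are bounded, so $\mathcal V_{n,K}\asymp\iint(\sum_j\E[Z_jZ_j'])^2d\mu\,d\mu$. For $j\ne l$ the cross term equals $\E(\int Z_jZ_l\,d\mu)^2\ge0$. Hence $\mathcal V_{n,K}\asymp\sum_j\iint(\E[Z_jZ_j'])^2d\mu\,d\mu$. Now
\[
\E[Z_jZ_j']=\alpha_j(v_jv_j')^{H_j}\frac{T_j^\top\omega\cdot T_j^\top\omega'}{|\omega|_j|\omega'|_j}\,\Corr\big(x^j_{e^{a+ns/H_j}},x^j_{e^{a'+ns'/H_j}}\big),
\]
where $a$ and $a'$ do not depend on $n$, $s$ or $s'$. Integrate first in $s$ and $s'$, and then use dominated convergence. The $j$th term becomes $c_jR_j(nt/H_j)+o(1)$ with $c_j>0$. Finally, $R_j(\tau)-R_j(\tau')\to0$ when $\tau/\tau'\to1$, so convergence of $R_j$ along $\tau=nt/H_j$ is equivalent to convergence along all $\tau$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{shape}.} Under (C), Lemma \ref{var} shows that $\vartheta_K\equiv\theta_K$ for every subsequential limit. So $\Theta(t)=\theta t$, and (b) holds. Clearly (b) implies (c).

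Assume (c), and take any subsequence as in Section 3. Then $L(t)$ has the law of $t\Gamma_\theta$, so its variance is $\theta t^2$. Conditioning on $\Theta$ gives
\[
\Var L(t)=\Var\Theta(t)+2\,\E\int_0^ts\,d\Theta(s)=\Var\Theta(t)+\theta t^2 .
\]
So $0=\Var\Theta(t)=\lim_K\lim_n\mathcal V_{n,K}$. By monotonicity in $K$, $\mathcal V_{n,1}\to0$ along the subsequence. Every sequence has such a subsequence, so $\mathcal V_{n,1}\to0$ along the full sequence. Lemma \ref{var} gives (C).

If each $X^j$ is self-similar, its index is $H_j$ by (A). Then $s\mapsto\vartheta_{1,K}(s)$ is stationary and bounded, and $\vartheta_{n,K}(s)=\vartheta_{1,K}(ns)$. By Birkhoff's theorem, $\vartheta_{n,K}$ converges weak-$*$, almost surely, to a random constant function. So no subsequence is needed, and $\Theta(t)=t\Theta(1)$. The last assertion follows from the equivalence of (a) and (b). \qed

\medskip\noindent\textbf{Proof of Corollary \ref{two}.} Take $k=2$, $T_1=I_d$ and $T_2=-I_d$. By Lemma \ref{apriori}(ii), replacing $t_1$ and $t_2$ by $t_1\wedge t_2$ changes the integral by $O(1)$ in $L^1$. Apply Theorem \ref{shape}(b) with $t=H(t_1\wedge t_2)$. Here
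\[
2\theta=(\beta/\alpha)^{d/2},\qquad b=2(2/\beta)^{d/2}\Gamma(1+\tfrac d4)^2,\qquad C_0=\tfrac{d^2}4B(\tfrac d4,\tfrac d4)(2\pi\beta)^{-d/2}.
\]
Thus $\frac12C_0H\int f=C_{f,d}$ and $\frac12C_0H\cE(f)=D_{f,d}$. The variable $2\Gamma_\theta$ has the law of $\chi^2_{2\theta}$. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{rk}.} Since $\|f_{n,r}\|_1=\|f\|_1$, Lemma \ref{apriori}(i) and linearity allow us to assume $f\in\cS_0$ and $C_0\int f=1$. Fix $r_a\in[0,t]$ and $\lambda_a\in\R$, and let $S_n=n^{-1}\sum_a\lambda_a\bar A_n(f_{n,r_a},t)$.

The transforms $\wh f(e^{nr_a}\xi)$ are uniformly bounded and supported in a fixed ball. So Steps 1--3 of Proposition \ref{mom} apply with $Z=0$ and $J=\emptyset$, and only \eqref{philim} changes. With $s_{m+1}=\infty$ we have $|y_i-y_{i+1}|\asymp e^{-n(s_i\wedge s_{i+1})}$. Hence, almost everywhere,
\[
\wh f(e^{nr_a}\xi_i)\to\wh f(0)1_{\{s_i\wedge s_{i+1}>r_a\}}.
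\]
Put $F(s)=\sum_a\lambda_a1_{\{s>r_a\}}$. Up to $O(\eps_K)$,
\[
\frac{\E S_n^m}{m!}=\E\int_{(0,t)^m}\prod_iF(s_i\wedge s_{i+1})\prod_{i\in\cR}\vartheta_{n,K}(s_i)\,ds .
\]
If $i+1$ is a record, then $s_i\wedge s_{i+1}=s_i$. So the integrand again factorizes when the sequence is cut before each record. The generating series of the integrals therefore has the exponential form in \eqref{Pm}, with new bounded functions $h_l$ that depend only on $F$ and $t$. Under (C), $\vartheta_{n,K}\to\theta_K$ weak-$*$ in probability. Hence
\[
\sum_m\frac{z^m}{m!}\lim_n\E S_n^m=\Xi(z)^\theta,\qquad\Xi(z)=\sum_mz^m\int_{(0,t)^m}\prod_iF(s_i\wedge s_{i+1})\,ds .
\]

Let $v_a=t-r_a$, $C=(v_a\wedge v_{a'})_{a,a'}$ and $\Lambda=\operatorname{diag}(\lambda_a)$. For $m\geq1$, integrating each $s_i$ separately shows that the $m$th integral equals $v^\top\Lambda(C\Lambda)^{m-1}\mathbf 1$. By the matrix determinant lemma,
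\[
\Xi(z)=1+zv^\top\Lambda(I-zC\Lambda)^{-1}\mathbf 1=\frac{\det\big(I+z(\mathbf 1v^\top-C)\Lambda\big)}{\det(I-zC\Lambda)}.
\]
The matrix $\mathbf 1v^\top-C$ has entries $(v_{a'}-v_a)^+$. It is strictly triangular once the $v_a$ are ordered, so the numerator is $1$.

Finally, $\det(I-zC\Lambda)^{-\theta}=\E\exp(\frac z2\sum_a\lambda_aQ(v_a))$ for small $z$. For $\theta=1/2$ this is the formula for a squared Brownian motion. The general case follows from the additivity of squared Bessel processes in the dimension \cite[Chapter XI, \S1]{ry}. The method of moments and the Cram\'er--Wold device complete the proof. \qed

\section{Appendix}

We use the following volume bound. Take a fixed finite family of linear forms $\Lambda$ on a Euclidean space, with integer weights $a(\Lambda)\ge0$. Then
\begin{equation}\label{vol}
\operatorname{vol}\{|x|\le R,\ |\Lambda(x)|\le Re^{-a(\Lambda)}\text{ for all }\Lambda\}\le c\exp\Big(-\sum_{\ell\ge1}\operatorname{rank}\{\Lambda:a(\Lambda)\ge\ell\}\Big),
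\end{equation}
with $c$ independent of the weights. To see this, go through the forms in order of decreasing weight, and keep each one that is independent of those already kept. Complete them to a basis with coordinate forms, and use this basis as coordinates. The kept weights add up to the sum in \eqref{vol}, and only finitely many bases can occur.

Let $\eps_0>0$ be the smallest gap in the strict inequalities of (H), with $\eps_0=1$ if $k=1$.

\begin{lemma}\label{sphere}
For $0\le\eps<\eps_0/k$, $\int_\Sp\rho(\omega)\prod_j|\omega|_j^{-\eps}d\omega<\infty$.
\end{lemma}

\begin{proof}
By homogeneity we may integrate over $1/2\le|\xi|\le1$. Split this set into the cells $Re^{-a_j-1}<|\xi|_j\le Re^{-a_j}$, with $R$ large and $a_j\geq0$ integers. Since $\sum_j|\cdot|_j$ is a norm, $\min_ja_j\le c$. The set $\{j:a_j\ge\ell\}$ is nonempty and proper for $\min_ja_j<\ell\le\max_ja_j$. By \eqref{vol} and (H), a cell contributes at most $c\exp(-(\eps_0-k\eps)\max_ja_j)$, which is summable.
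\end{proof}

\begin{lemma}\label{linalg}
For subspaces $V_1,\dots,V_k$ of $\R^m$,
\[
\dim\sum_jV_j\otimes E_j\ge\sum_j\frac{\dim V_j}{H_j}+\eps_0\,1_{\{\text{the }V_j\text{ are not all equal}\}} .
\]
\end{lemma}

\begin{proof}
Take a complete flag $0=F_0\subset\dots\subset F_m=\R^m$ that contains $V_1$, and let $S_p=\{j:V_j\cap F_p\ne V_j\cap F_{p-1}\}$. Filter $\sum_jV_j\otimes E_j$ by its intersections with $F_p\otimes\R^d$. The $p$th quotient embeds in $\R^d$, and its image contains $E_j$ for each $j\in S_p$. So the left side is at least $\sum_p\dim\sum_{j\in S_p}E_j$.

Each $j$ belongs to exactly $\dim V_j$ of the sets $S_p$. By (H), it remains to treat the case where every $S_p$ is empty or full. Then $S_p$ is full exactly when $p\le\dim V_1$, and this forces $V_j=V_1$ for all $j$.
\end{proof}

\begin{lemma}\label{power}
Let $\Omega$ be as in \eqref{Omega}, with $|\cG|=q$. Let $\sigma_1={\rm id},\sigma_2,\dots,\sigma_k$ be permutations, and put
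\[
\Pi=\prod_{j=1}^k\prod_{i=1}^m\big(e^{nt_*}\wedge|y_i^{\sigma_j}|_j^{-1}\big)^{1/H_j},\qquad\Pi_0=\prod_{i=1}^m\big(e^{nt_*}\wedge|y_i|^{-1}\big)^d .
\]
Then
\[
\int_\Omega\Pi\,d\xi\le cn^{m-q/2},\qquad\lim_{N\to\infty}\sup_n\ n^{-m+q/2}\int_{\Omega\cap\{\Pi>N\Pi_0\}}\Pi\,d\xi=0 .
\]
\end{lemma}

\begin{proof}
Let $R'$ bound $|\xi|$ and all the $|y_i^{\sigma_j}|_j$ on $\Omega$. Let $a_{ij}$ be the largest integer in $[0,nt_*]$ with $|y_i^{\sigma_j}|_j\le R'e^{-a_{ij}}$. The arrays $(a_{ij})$ divide $\Omega$ into cells, and on each cell $\Pi\asymp\exp(\sum_{i,j}a_{ij}/H_j)$.

For $\ell\ge1$, let $V_j(\ell)\subset\R^m$ be spanned by the indicator vectors of the sets $\{\sigma_j(i),\dots,\sigma_j(m)\}$ with $a_{ij}\ge\ell$. Its dimension is $\#\{i:a_{ij}\ge\ell\}$. Call the level $\ell$ \emph{bad} if the spaces $V_j(\ell)$ are not all equal, and let $B$ be the number of bad levels.

Regard the coordinates of the vectors $T_j^\top y_i^{\sigma_j}$ with $a_{ij}\ge\ell$ as linear forms in $\xi$. They span $\sum_jV_j(\ell)\otimes E_j$. So \eqref{vol} and Lemma \ref{linalg} give
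\begin{equation}\label{cell}
\int_{\text{cell}}\Pi\,d\xi\le ce^{-\eps_0B}.
\end{equation}

We need two more facts about a cell. First,
\begin{equation}\label{sorted}
\text{the $p$th largest entries of $(a_{i1})_i$ and of $(a_{ij})_i$ differ by at most $B$,}
\end{equation}
because $\dim V_1(\ell)\ne\dim V_j(\ell)$ at each level between them. Second,
\begin{equation}\label{full}
|y_i|\le ce^{B-a_{i1}} .
\end{equation}
This is clear if $a_{i1}\le B$. Otherwise some level $\ell\in[a_{i1}-B,a_{i1}]$ is not bad. At that level, the indicator vector of $\{i,\dots,m\}$ lies in every $V_j(\ell)$. So, for each $j$, $y_i$ is a linear combination with bounded coefficients of the $y_{i'}^{\sigma_j}$ with $a_{i'j}\ge\ell$. Thus $|y_i|_j\le ce^{-\ell}$ for all $j$, which gives \eqref{full}.

On $\Omega$, at least $q/2$ indices $i$ satisfy $|y_i|\ge\delta$. For these, \eqref{full} gives $a_{i1}\le B+c$. Together with \eqref{sorted}, this shows that at most $c(B+1)^{mk}n^{m-q/2}$ nonempty cells have a given value of $B$. Summing \eqref{cell} proves the first claim.

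Finally, \eqref{sorted} and \eqref{full} give
\[
\Pi\le ce^{mdB}\exp\Big(d\sum_ia_{i1}\Big)\le ce^{2mdB}\,\Pi_0 .
\]
So the set $\{\Pi>N\Pi_0\}$ meets only cells with $B\ge(2md)^{-1}\log(N/c)$. This proves the second claim.
\end{proof}

A \emph{block} of a sequence $(s_i)$ consists of a record and the indices that follow it before the next record.

\begin{lemma}\label{perm}
Let $(s_i)_{i\le m}$ be admissible and let $J=\{l:s_l=0\}$. Let $y_i=e^{-ns_i}w_i$ with fixed $w_i\in\R^d$, and let $\xi_i=y_i-y_{i+1}$ with $y_{m+1}=0$. Let $\|\cdot\|$ be a seminorm that is positive on each $w_i$ and on each nontrivial combination of the $w_l$, $l\in J$, with coefficients in $\{0,\pm1\}$. There is a set $\Sigma$ of $2^{m-|\cR|}$ permutations, containing the identity and depending only on $(s_i)$, with the following properties.
\begin{itemize}
\item[(i)] If $\sigma\notin\Sigma$, then $\prod_i\|y_i\|/\|y_i^\sigma\|\to0$.
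\item[(ii)] If $\sigma\in\Sigma$, then $\sigma$ maps each block onto itself, so $y_i^\sigma=y_i$ for $i\in\cR$. There is a permutation $\pi$, which fixes the records and maps each block onto itself, such that $\|y_i^\sigma\|\sim\|y_{\pi(i)}\|$ for all $i$ and $\pi^{-1}(J)$ contains no two consecutive integers.
\end{itemize}
\end{lemma}

\begin{proof}
Write the labels $0,\sigma(1),\dots,\sigma(m)$ in a row, at positions $0,\dots,m$. \emph{Gap} $i$ lies between positions $i-1$ and $i$. \emph{Edge} $l$ joins the labels $l-1$ and $l$, and it \emph{covers} the gaps between them. Telescoping shows that $y_i^\sigma$ is a signed sum of the $y_l$ over the edges that cover gap $i$.

List the edges as $l_1,\dots,l_m$ in nondecreasing order of $s_l$, so that those in $J$ come first. Let $\pi(i)$ be the first edge in the list that covers gap $i$. By the hypothesis on the seminorm, $\|y_i^\sigma\|\asymp e^{-ns_{\pi(i)}}$.

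Let $N_r$ be the number of gaps covered by the first $r$ edges. These edges form a forest. A maximal run of $p$ covered gaps involves $p+1$ labels, so it carries at most $p$ of the edges. Hence $N_r\ge r$, with equality exactly when each component of the forest occupies consecutive positions. Define
\[
\Sigma=\{\sigma:N_r=r\text{ for all }r\}.
\]
Summation by parts gives
\[
\prod_i\frac{\|y_i\|}{\|y_i^\sigma\|}\asymp\exp\Big(-n\sum_{r=1}^{m-1}(N_r-r)(s_{l_{r+1}}-s_{l_r})\Big).
\]
This tends to zero unless $N_r=r$ for all $r\ge|J|$.

Suppose that $N_r=r$ for all $r\ge|J|$. The edges in $J$ share no labels, so a run of $p$ gaps carries at most $(p+1)/2$ of them. Thus $N_{|J|}=|J|$ forces every run covered by these edges to have $p=1$. Each edge of $J$ then covers a single gap, and no two of these gaps are adjacent. In particular $N_r=r$ for $r<|J|$ too, so $\sigma\in\Sigma$. This proves (i).

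For $\sigma\in\Sigma$, each edge in the list covers exactly one new gap, so $\pi$ is a permutation. All other edges covering gap $i$ have $s_l>s_{\pi(i)}$, so $\|y_i^\sigma\|\sim\|y_{\pi(i)}\|$.

The elements of $\Sigma$ are obtained by adding the edges in order and, each time, placing the two merged components side by side. There are two ways to do this, unless one component contains the label $0$, which must be on the left. That happens for edge $l$ exactly when the edges $1,\dots,l-1$ all precede it in the list, that is, when $l\in\cR$. Hence $|\Sigma|=2^{m-|\cR|}$.

When a record edge $l$ is added, the two components are $\{0,\dots,l-1\}$ and the block of $l$. So each block stays in its own positions, and $\pi(l)=l$. The new gap covered by any other edge lies inside that edge's block. This proves (ii).
\end{proof}

\end{document}
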